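\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\bdy}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
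\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Extremal minimal discs]{Extremal minimal discs in strongly convex domains,
and their boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal metric of Forstneri\v{c} and Kalaj on a domain $\OM\subset\R^n$ is computed
by extremal conformal minimal discs. We show by an example that such a disc can fail to be
proper, or continuous up to the boundary, when $\OM$ is smoothly bounded and convex.
We then prove that if $\OM$ is strongly convex, with $\smoo^2$-smooth boundary, then every
extremal disc is proper, is H\"older continuous of exponent $1/2$ on $\overline\D$, and has
finite area and finitely many branch points. The proof rests on a Lagrange multiplier lemma
that requires no boundary regularity of the disc, and on a monotonicity formula.
\end{abstract}
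\maketitle

\section{Introduction}\label{S:intro}

Let $\OM$ be a bounded domain in $\R^n$, $n\geq 3$, and let $\D$ be the open unit disc in
$\C$. A {\em conformal minimal disc} in $\OM$ is a map $f:\D\to\OM$ of the form $f=\re F$,
where $F:\D\to\C^n$ is holomorphic and {\em null}:
\[
 (F_1')^2+\dots+(F_n')^2\,=\,0.
\]
Branch points are allowed. Such a disc is {\em extremal} if $df_0\neq 0$ and
$\|dg_0\|\leq\|df_0\|$ for every conformal minimal disc $g$ in $\OM$ with $g(0)=f(0)$ and
$dg_0(\R^2)=df_0(\R^2)$. If $\OM$ is convex then, by normal families, there is an extremal disc
with any given centre and tangent plane. These discs compute the minimal metric, an analogue of
the Kobayashi metric that was introduced by Forstneri\v{c} and Kalaj \cite{FK} and developed by
Drinovec Drnov\v{s}ek and Forstneri\v{c} \cite{DF}. Our subject is their behaviour near $\bdy\D$.
\smallskip

We call a bounded convex domain {\em strongly convex} if its boundary is $\smoo^2$-smooth and has
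positive principal curvatures. We write $d_{\OM}$ for the distance to $\bdy\OM$. The model for
what one hopes to prove comes from complex analysis.

\begin{result}[Lempert, \cite{Lem}]\label{R:lempert}
Let $D\subset\C^n$ be strongly convex with $\smoo^3$-smooth boundary, and let $\varphi$ be an
extremal disc for the Kobayashi metric of $D$. Then $d_D(\varphi(\zt))$ is comparable to
$1-|\zt|$, and $\varphi$ extends to a H\"older continuous map of exponent $1/2$ on $\overline\D$.
\end{result}

\noindent{This is the {\em a priori} estimate from which Lempert derives higher regularity. For
minimal discs, the basic known case is the following.}

\begin{result}[Forstneri\v{c}--Kalaj, \cite{FK}]\label{R:FK}
The extremal discs of the unit ball of $\R^n$ are the conformal parametrizations of its
intersections with affine $2$-planes.
\end{result}

The point of their proof is that, for these discs, $F$ is extremal among {\em all} holomorphic
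discs in the tube $\OM+i\R^n$, so that the nullity constraint plays no role. The argument extends
to those smooth strongly convex domains for which the relevant Kobayashi extremals of the tube are
null. This is Condition~N of \cite[Section~6]{FK}; see \cite{FK2} for a related question. The
discussion in \cite[Section~6]{FK} leaves open how much of Lempert's theory holds without this
condition. To our knowledge, it has not been shown for a general strongly convex domain even that
the radial limits of an extremal disc lie in $\bdy\OM$ almost everywhere.
\smallskip

The difficulty is that null discs do not form a convex set. One cannot average two competitors,
and an extremal disc need not be an isometry, even in the ball \cite[Example~2.2]{DF}. In the
holomorphic setting it is the isometry property that yields the upper bound on
$d_D(\varphi(\zt))$, and it makes extremal discs proper in every bounded convex domain
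\cite{Mer}. For minimal discs the latter statement is false.

\begin{example}\label{Ex:cat}
A bounded convex domain in $\R^3$ with $\smoo^\infty$-smooth boundary and an extremal disc in it
that is not proper, has infinite area, and has no continuous extension to $\overline\D$.
\end{example}

\noindent{Let $c(s+it):=(\cosh t\cos s,\,\cosh t\sin s,\,t)$ be the catenoid, and put
\[
 f(\zt)\,:=\,c\Big(\frac2\pi\log\frac{1+\zt}{1-\zt}\Big).
\]
Let $\OM$ be a smoothly bounded convex domain that contains
$\{x_1^2+x_2^2<4,\ |x_3|<1\}$ and lies in $\{|x_3|<1\}$. (A similar sandwiching is used for
complex geodesics in \cite[Example~1.2]{Bha}.) Then $f(\D)\subset\OM$, $\|df_0\|=4/\pi$, and
$df_0(\R^2)$ contains the $x_3$-axis. Any competitor $g$ satisfies
$\|dg_0\|=|\nabla g_3(0)|\leq 4/\pi$, by conformality and the Schwarz lemma for harmonic functions.
So $f$ is extremal. It is an infinite covering of a piece of the catenoid, and it wraps the
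interval $(-1,1)$ infinitely often around the waist.\hfill$\blacktriangleleft$}
\smallskip

Strong convexity rules all of this out, with no further hypothesis.

\begin{theorem}\label{T:main}
Let $\OM$ be a bounded strongly convex domain in $\R^n$, $n\geq3$, and let $\KK\subset\OM$ be
compact. There is a constant $C>1$ such that every extremal disc $f$ in $\OM$ with $f(0)\in\KK$
has the following properties.
\begin{enumerate}
 \item[$a)$] $C^{-1}(1-|\zt|)\leq d_{\OM}(f(\zt))\leq C(1-|\zt|)$ for all $\zt\in\D$. In particular,
 $f$ is proper.
 \item[$b)$] $f$ extends continuously to $\overline\D$, and
 $|f(\zt_1)-f(\zt_2)|\leq C|\zt_1-\zt_2|^{1/2}$ there.
 \item[$c)$] The area of $f$, counted with multiplicity, is at most $C$, and
 $\|df_\zt\|\geq 1/C$ for $1-1/C\leq|\zt|<1$. In particular, $f$ has finitely many branch points.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{T:main} settles the questions of properness and boundary continuity, and gives the
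full analogue of Result~\ref{R:lempert}. It does not give the analogue of Lempert's higher
regularity: we do not know whether extremal discs are smooth on $\overline\D$ when $\bdy\OM$ is
smooth. Nor do we address uniqueness or injectivity.
\end{remark}

The passage from $(a)$ to $(b)$ is Lempert's: a bound on the distance to the boundary gives a
bound on the derivative, to which the Hardy--Littlewood lemma applies. The work lies in $(a)$.
We vary $f$ by multiplying $F'$ by holomorphic scalars and complex rotations. Deformations of these
kinds are familiar from \cite{RT} and \cite{LR}. In Section~\ref{S:mult} they produce a multiplier,
in the spirit of Lempert's dual map and of Poletsky's Euler--Lagrange equations \cite{Pol}.
Sections~\ref{S:mono} and~\ref{S:dyadic} derive from it a monotone quantity $M\leq1$ that controls
the oscillation of $f$ at all scales. Section~\ref{S:hopf} constructs a holomorphic function
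$\Theta$, which replaces the pairing of $\varphi'$ with the dual map. In Section~\ref{S:proof} we
show that $\Theta\equiv1$, deduce that $M$ tends uniformly to $1$, and complete the proof.

\section{A Lagrange multiplier lemma}\label{S:mult}

From now on, $\OM$, $\KK$ and $f=\re F$ are as in Theorem~\ref{T:main}. After a translation,
$F(0)=0$. The constants implied by $\lesssim$ and $\approx$ depend only on $\OM$ and $\KK$, and on
any compact subset of the upper half-plane $\HH$ that has been fixed. A dot denotes the
complex-{\em bilinear} product on $\C^n$, and $|\cdot|$ the Hermitian norm. We identify $a\wedge b$
with the skew-symmetric matrix $c\mapsto(b\cdot c)a-(a\cdot c)b$.
\smallskip

We regard functions on $\D$ as $2\pi$-periodic functions of $z=x+it\in\HH$ through $\zt=e^{iz}$, so
that $\zt=0$ corresponds to $i\infty$. {\em From here on, primes on such functions denote derivatives
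in $z$.} Since $f$ is bounded, $F\in H^2(\D)$; boundary values are denoted by the same letters.
We write $\mean{\cdot}$ for the mean over a period and $\avg_E$ for the mean over a set $E$.
Standard facts about Hardy spaces are used as in \cite{Dur}.
\smallskip

Let $\nu$ be the outward unit normal of $\bdy\OM$, which is Lipschitz, and put
$\ell_p(\xi):=\nu(p)\cdot(p-\xi)$. Comparison with tangent balls of fixed radii, outside and inside,
gives
\begin{equation}\label{E:geom}
 |\xi-p|^2\lesssim\ell_p(\xi),\qquad 0\leq\ell_p(\xi)-d_{\OM}(\xi)\lesssim|\xi-p|^2
 \qquad(p\in\bdy\OM,\ \xi\in\overline\OM).
\end{equation}
The functions $u_p:=\ell_p\circ f$ are bounded, positive and harmonic, and
$\delta:=d_{\OM}\circ f=\min_pu_p$. So $\delta$ obeys Harnack's inequality. In particular,
\begin{equation}\label{E:harn}
 \frac{\delta(x+it)}{\delta(x+i\rho)}\leq\max\Big(\frac t\rho,\frac\rho t\Big),\qquad
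 \min(t,1)\lesssim\delta(x+it)\lesssim1.
\end{equation}
Apply the Cauchy--Schwarz inequality and \eqref{E:geom} to
$F'(z)=\frac1{\pi i}\int_\R(f(s)-p)(s-z)^{-2}ds$, and minimize over $p$. This gives
\begin{equation}\label{E:grad}
 t\,|F'(z)|\,\lesssim\,\delta(z)^{1/2}.
\end{equation}

By the Poisson formula, $u_p(y+it)/t$ increases as $t\downarrow0$. Call its limit $\Lambda(y,p)$.
Then $\Lambda$ is lower semicontinuous on $\R\times\bdy\OM$, and $1\lesssim\Lambda\leq\infty$.
Integration of \eqref{E:grad} shows that
\begin{equation}\label{E:vert}
 u_p(y+it)\leq Lt\ \Longrightarrow\ |F(y+i\rho)-F(y+it)|\lesssim(L\rho)^{1/2}\quad\text{for all }\rho\geq t.
\end{equation}
Thus, if $\Lambda(y,p)\leq L<\infty$, the vertical limit $F(y)$ exists, $f(y)=p$, and
$|F(y+i\rho)-F(y)|\lesssim(L\rho)^{1/2}$. We shall also need the following criterion.

\begin{result}[{Bharali, \cite[Proposition~2.1]{Bha}}]\label{R:HL}
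Let $g$ be holomorphic on $\D$, and suppose that $|dg/d\zt|\leq\Phi(1-|\zt|)$ near $\bdy\D$, where
$\Phi$ is integrable near $0$. Then $g$ extends continuously to $\overline\D$.
\end{result}

Let $\VV$ be the complex vector space of matrix functions $A=aI+B$ of the following kind. The scalar
$a$ is rational in $\zt$, and its poles in $\overline\D$ are simple and lie at branch points of $f$.
The matrix $B$ is skew-symmetric, is polynomial in $\zt$, and vanishes at $\zt=0$. Put
\[
 H_A(z)\,:=\,\int_{i\infty}^zA\,dF,
\]
which is holomorphic on $\D$. By \eqref{E:grad}, the derivative of $H_A-AF$, namely $-A'F$, is
$O(\log(1/t))$ as $t\to0$. After subtracting the principal parts at the poles of $a$, we may apply
Result~\ref{R:HL}. Hence
\begin{equation}\label{E:HA}
 H_A-AF\ \text{ extends continuously to }\R.
\end{equation}
In particular $H_A\in H^2(\D)$, and $H_A(y)$ is defined wherever $F(y)$ is.

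\begin{lemma}\label{L:mult}
There is a measurable $2\pi$-periodic function $\mu\geq0$ on $\R$ with the following properties.
\begin{enumerate}
 \item[$a)$] For almost every $y$ with $\mu(y)>0$, we have $f(y)\in\bdy\OM$ and
 $\theta(y):=\mu(y)\Lambda(y,f(y))\leq1$.
 \item[$b)$] The function $W:=\mu\,(\nu\circ f)$ satisfies $\mean{W\cdot H_A}=a(i\infty)$ for every
 $A=aI+B\in\VV$.
\end{enumerate}
Here $\theta$ and $W$ are taken to be zero where $\mu=0$. Note that $\mu\lesssim1$.
\end{lemma}
\begin{proof}
The set
\[
 X\,:=\,\{(y,p,r)\in(\R/2\pi\Z)\times\bdy\OM\times\R:\ 0\leq r\leq1/\Lambda(y,p)\}
\]
is compact. The function $rF(y)$, read as $0$ when $r=0$, is continuous on $X$, because
$r|F(y+it)-F(y)|\lesssim(rt)^{1/2}$. For $A\in\VV$ and a real trigonometric polynomial $\chi$, put
\[
 \Phi_{A,\chi}(y,p,r):=r\,\nu(p)\cdot\re H_A(y)-\chi(y),\qquad
 J(A,\chi):=\re a(i\infty)-\mean\chi.
\]
By \eqref{E:HA}, $\Phi_{A,\chi}$ is continuous on $X$. We claim that
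\begin{equation}\label{E:claim}
 \Phi_{A,\chi}<0\ \text{ on }X\quad\Longrightarrow\quad J(A,\chi)\leq0.
\end{equation}
In the proof of this claim, constants may depend on $f$, $A$ and $\chi$.
\smallskip

Taking $r=0$ shows that $\chi>0$. Let $v$ be the polynomial in $\zt$ with $\re v=\chi$ on $\R$ and
$v(i\infty)=\mean\chi$. For small $\tau>0$, set
\[
 \phi_\tau(z):=z+i\tau v(z),\qquad G_\tau(z):=\int_{i\infty}^z(1+\tau a)e^{\tau B}\,dF,\qquad
 g_\tau:=\re G_\tau\circ\phi_\tau.
\]
In the variable $\zt$, the map $\phi_\tau$ is $\zt e^{-\tau v}$, and it sends $\overline\D$ into $\D$.
Since $e^{\tau B}$ is complex orthogonal, $G_\tau$ is null. So $g_\tau$ is a conformal minimal disc
in $\R^n$, continuous on $\overline\D$. It has the same centre and tangent plane as $f$, and its
differential at the centre has norm $|1+\tau a(i\infty)|e^{-\tau\mean\chi}\|df_0\|$. By convexity
and extremality, \eqref{E:claim} will follow if $g_\tau(\R)\subset\OM$ for all small $\tau$.
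\smallskip

Suppose not. Then $\ell_{p_j}(g_{\tau_j}(x_j))\leq0$ for some $\tau_j\to0$, $x_j\in[0,2\pi]$ and
$p_j\in\bdy\OM$. Write $z_j=y_j+it_j:=\phi_{\tau_j}(x_j)$, so that $t_j=\tau_j\chi(x_j)$, and put
$L_j:=u_{p_j}(z_j)/t_j$. The integration by parts that gave \eqref{E:HA} also gives
$G_\tau=F+\tau H_A+O(\tau^2(1+|F|))$, uniformly near $\R$. Therefore
\begin{equation}\label{E:viol}
 L_j\,\chi(x_j)\,\leq\,\nu(p_j)\cdot\re H_A(z_j)+O\big(\tau_j(1+|F(z_j)|)\big).
\end{equation}
By \eqref{E:vert} and \eqref{E:HA}, both $F(z_j)$ and $H_A(z_j)$ are $O(1+L_j^{1/2})$. So
\eqref{E:viol} shows that $(L_j)$ is bounded, and we may assume that $L_j\to L$, $p_j\to p$ and
$x_j,y_j\to y$. For fixed $t>0$ we have $u_{p_j}(y_j+it)\leq L_jt$ for large $j$, whence
$\Lambda(y,p)\leq L$. Also, \eqref{E:vert} gives $F(z_j)\to F(y)$. In the limit, \eqref{E:viol} yields
$\Lambda(y,p)\chi(y)\leq\nu(p)\cdot\re H_A(y)$. This says that
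$\Phi_{A,\chi}(y,p,1/\Lambda(y,p))\geq0$, a contradiction. So \eqref{E:claim} holds.
\smallskip

Adding constants to $\chi$ in \eqref{E:claim}, we get $J(A,\chi)\leq\max_X\Phi_{A,\chi}$ for all
$(A,\chi)$. By the Hahn--Banach and Riesz theorems, there is a probability measure $\sigma$ on $X$ with
$J(A,\chi)=\int\Phi_{A,\chi}\,d\sigma$. The case $A=0$ shows that the $y$-marginal of $\sigma$ is
$dy/2\pi$. Let $\mu(y)$ be the conditional expectation of $r$ given $y$. At each point of $X$ with
$r>0$, we have $p=f(y)$ and $r\leq1/\Lambda(y,f(y))$. This gives $(a)$. The case $\chi=0$, applied to
$A$ and to $iA$, gives $(b)$.
\end{proof}

We abbreviate $u_{f(y)}$ to $u_y$, so that $\re\big[W(y)\cdot(F(y)-F(z))\big]=\mu(y)u_y(z)\geq0$.

\section{A monotonicity formula}\label{S:mono}

For a base point $y\in\R$ and almost every $x\in\R$, define
\[
 S_y(x):=\int_y^xW(s)\cdot(F(s)-F(x))\,ds,\qquad T_y(x):=\int_y^xW(s)\wedge(F(s)-F(x))\,ds.
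\]
Put $w:=\mean W$. The next lemma restates Lemma~\ref{L:mult}$(b)$ as a pair of conservation laws.

\begin{lemma}\label{L:noether}
The functions $S_y$ and $T_y$ extend holomorphically to $\HH$. Each has the form
$z\Gamma_1+\Gamma_0$ with $\Gamma_0,\Gamma_1\in H^2(\D)$. Moreover,
\[
 \alpha:=-S_y'=z\,w\cdot F'+\alpha_0,\qquad\beta:=-T_y'=z\,w\wedge F'+\beta_0,
\]
where $\alpha_0$ and $\beta_0$ are holomorphic on $\D$, $\alpha_0(i\infty)=-1$, and $\alpha_0$ vanishes
at the branch points of $f$. A change of base point adds $c\cdot F'$ to $\alpha$ and $c\wedge F'$ to
$\beta$, for one constant vector $c$.
\end{lemma}
\begin{proof}
Write $\int_y^xW=xw+Q(x)$, with $Q$ periodic and Lipschitz. In the sense of distributions on $\R$,
\[
 S_y'=-(xw+Q)\cdot F',\qquad T_y'=-(xw+Q)\wedge F'.
\]
Since $\mean{H_A}=0$, we have
\[
 \mean{Q\cdot AF'}=-\mean{(W-w)\cdot H_A}=-a(i\infty)\qquad(A\in\VV).
\]
Take $A=\zt^mI$ with $m\geq0$, and $A=\zt^mB_0$ with $m\geq1$ and $B_0$ a constant skew-symmetric
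matrix. We find that $\alpha_0:=Q\cdot F'$ and $\beta_0:=Q\wedge F'$ have no negative Fourier
coefficients, and that $\alpha_0(i\infty)=-1$. If $\zt_0$ is a branch point, the choice
$A=\zt(\zt-\zt_0)^{-1}I$ shows that $\alpha_0$ vanishes at $\zt_0$. Finally,
\[
 S_y-x(1-w\cdot F)\qquad\text{and}\qquad T_y+x(w\wedge F+\beta_0(i\infty))
\]
are locally in $L^2$, and their derivatives are periodic with only positive frequencies. So they
belong to $H^2(\D)$. A change of base point adds a constant to $Q$.
\end{proof}

Consider $\Psi_y(z):=S_y(z)/(z-y)$. It is in the Smirnov class of $\HH$. By Hardy's inequality, its
boundary values lie in $L^2(dx/(1+x^2))$. Hence it is the Poisson integral of these values. The
essential point is that
\begin{equation}\label{E:pos}
 \re\Psi_y(x)\,=\,\frac1{x-y}\int_y^x\mu(s)u_s(x)\,ds\,\geq\,0.
\end{equation}
Define a measure $m_y$ on $\R$, and a function $M$, by
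\[
 m_y(dx):=\frac2\pi\,\frac{\re\Psi_y(x)}{(x-y)^2}\,dx,
\]
\[
 M(y,t):=\frac{2\re\Psi_y(y+it)}{t}=\int\frac{(x-y)^2}{(x-y)^2+t^2}\,m_y(dx).
\]
As $t\downarrow0$, $M(y,t)$ increases to $m_y(\R)$.

\begin{proposition}\label{P:mono}
\begin{enumerate}
 \item[$a)$] For all $y\in\R$ and $0<t\leq1$, we have $1\lesssim M(y,t)\leq m_y(\R)\leq1$. For almost
 every $y$, we have $\mu(y)>0$ and $f(y)\in\bdy\OM$.
 \item[$b)$] For all $y\in\R$, $t>0$ and $\lambda\in\HH$,
 \[
  S_y(y+t\lambda)\,=\,-\frac i2\,t^2\lambda^2\int\frac{x-y}{x-y-t\lambda}\,m_y(dx).
 \]
 In particular, $|\alpha|\lesssim t$ and $|\alpha'|\lesssim1$ on $y+t\LL$, for compact $\LL\subset\HH$.
 \item[$c)$] Let $I$ be a bounded interval and $z_I$ the point at height $|I|$ above its centre. Then
 $\mu\lesssim|I|/\delta(z_I)$ almost everywhere on $I$. If $|I|\leq1$, then $\mu\gtrsim|I|/\delta(z_I)$
 on a subset of $I$ of measure $\gtrsim|I|$.
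\end{enumerate}
\end{proposition}
\begin{proof}
Put $Z(y,t):=S_y(y+it)=it\Psi_y(y+it)$, which is periodic in $y$. The identity
$S_y(z)=S_0(z)-\int_0^yW(s)\cdot(F(s)-F(z))\,ds$ holds on $\R$, hence on $\HH$. It shows that $Z$ is
absolutely continuous in $y$, and that
\[
 \bdy_yZ+i\bdy_tZ=-W(y)\cdot(F(y)-F(y+it)).
\]
Taking real parts, we get
\begin{equation}\label{E:flux}
 \bdy_t\big(\tfrac12t^2M(y,t)\big)\,=\,\mu(y)u_y(y+it)+\bdy_y\re Z(y,t).
\end{equation}
The $L^1$-norm of $y\mapsto\Psi_y(y+h)$ over a period is
$\lesssim\sup_{|s|\leq|h|}\|F(\cdot+s)-F\|_{L^1}$. This is bounded, and tends to $0$ with $h$. By the
Poisson formula,
\begin{equation}\label{E:L1}
 \Psi_y(y+it)\to0\ \text{ in }L^1(dy)\ \text{ as }t\to0.
\end{equation}
Multiply \eqref{E:flux} by a smooth periodic $\chi(y)\geq0$, and integrate over a period and over
$(0,t)$. By \eqref{E:L1}, the last term contributes $o(t^2)$. Since $\mu(y)u_y(y+it)/t$ increases to
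$\theta(y)$, we obtain $\mean{\chi M(\cdot,t)}\to\mean{\chi\theta}$. So
$m_y(\R)=\theta(y)\leq1$ almost everywhere. As $M(\cdot,t)$ is continuous, $M\leq1$ everywhere.
\smallskip

Next, $\mean{u_s}=\nu(f(s))\cdot f(s)$, and $\mean{W\cdot f}=1$ by Lemma~\ref{L:mult} with $A=I$. Hence
\[
 \int_{y+2\pi}^{y+4\pi}\re S_y(x)\,dx\,\geq\,\int_y^{y+2\pi}2\pi\mu(s)\mean{u_s}\,ds\,=\,4\pi^2.
\]
So $M(y,1)\gtrsim1$. In particular $\theta\gtrsim1$ almost everywhere, and $(a)$ follows.
\smallskip

The function $-\frac i2(z-y)\int\frac{x-y}{x-z}\,m_y(dx)$ has the same real part as $\Psi_y$, and its
modulus at $y+it$ is at most $t/2$. It differs from $\Psi_y$ by a constant, which is therefore the
limit of $\Psi_y(y+it)$ as $t\to0$, uniformly in $y$. This constant is thus continuous in $y$, and it
vanishes by \eqref{E:L1}. This proves $(b)$.
\smallskip

Put $h:=|I|$. For almost every $y\in I$, we have $\mu(y)u_y(y+i\rho)\leq\rho$ for all $\rho>0$. With
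Harnack's inequality, this gives $\mu(y)\delta(z_I)\leq\mu(y)u_y(z_I)\lesssim h$, the first half of
$(c)$. Now let $h\leq1$, and integrate \eqref{E:flux} over $I\times(0,t)$. By $(b)$, the last term
contributes $O(t^3)$. So if $t/h$ is a small enough constant, $(a)$ gives
\[
 \int_0^t\!\int_I\mu(y)u_y(y+i\rho)\,dy\,d\rho\,\gtrsim\,t^2h.
\]
The range $\rho<\gamma t$ contributes at most $\gamma^2t^2h$, and can be discarded for a small
constant $\gamma$. Harnack's inequality then gives $\int_I\mu(y)u_y(z_I)\,dy\gtrsim h^2$. Since the
integrand is $\lesssim h$, it is $\gtrsim h$ on a set of measure $\gtrsim h$. Let $p$ be a boundary
point nearest to $f(z_I)$. By \eqref{E:geom},
\[
 u_y(z_I)\lesssim\delta(z_I)+|f(y)-p|^2\lesssim\delta(z_I)+u_p(y),
\]
and $\avg_Iu_p\lesssim u_p(z_I)=\delta(z_I)$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Estimates at dyadic scales}\label{S:dyadic}

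Fix a base point $y$; all our estimates will be uniform in $y$. Write $t_k:=2^{-k}$, and for $k\in\Z$ put
\[
 z_k:=y+it_k,\qquad\delta_k:=\delta(z_k),\qquad E_k:=\{x\in\R:t_k\leq|x-y|\leq2t_k\}.
\]
Let $c_k^\pm$ be the mean of $f$ over $J_k^\pm:=y\pm[t_k,4t_k]$, and define
\[
 \eps_k:=\frac1{\delta_k}\sum_\pm\avg_{J_k^\pm}|f-c_k^\pm|^2,\qquad
 \eta_k=\eta_k(y):=\sum_{j\in\Z}2^{-|j-k|/4}\eps_j.
\]
We shall often use the inequalities $\delta_j\leq2^{|j-k|}\delta_k$ and
$\eps_j\leq\eta_j\leq2^{|j-k|/4}\eta_k$.
\smallskip

Let $k\geq0$. For $x\in J_k^+$, keep in \eqref{E:pos} only those $s$ in $[y,y+t_k]$. The $\mu\,ds$-measure
of this interval is $\gtrsim t_k^2/\delta_k$, by Proposition~\ref{P:mono}$(c)$. Moreover,
$\avg_{J_k^+}u_s\gtrsim\avg_{J_k^+}|f-c_k^+|^2$ by \eqref{E:geom}. Treating $J_k^-$ in the same way, we get
\begin{equation}\label{E:eps}
 \eps_k\,\lesssim\,m_y(J_k^+\cup J_k^-)\qquad(k\geq0).
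\end{equation}
For $k<0$, clearly $\eps_k\lesssim1$. Consequently,
\begin{equation}\label{E:sum}
 \sum_{k\geq0}\eta_k(y)\,\lesssim\,1.
\end{equation}

The numbers $\eps_k$ do not compare the two sides of $y$. Conformality makes up for this.

\begin{lemma}\label{L:osc}
Let $\LL\subset\HH$ be compact. For all $j,k\in\Z$, we have $t_k^2|F'|^2\lesssim\delta_k\eta_k$ on
$y+t_k\LL$, and
\[
 |F(z_j)-F(z_k)|^2+\avg_{E_j}|F-F(z_k)|^2\,\lesssim\,2^{|j-k|}\delta_j\eta_k.
\]
\end{lemma}
\begin{proof}
Put $\kappa:=(\delta_k\eta_k)^{1/2}$ and
\[
 R(z)\,:=\,F(z)-c_k^+-\frac{c_k^--c_k^+}{\pi i}\log\frac{z-y}{t_k}.
\]
Then $\re R$ is bounded, with boundary values $f-c_k^\pm$ on $\{\pm(x-y)>0\}$. Consecutive intervals
$J_l^\pm$ overlap in a fixed proportion, so
\[
 \big(\avg_{E_m}|\re R|^2\big)^{1/2}\,\lesssim\sum_{l\text{ between }k\text{ and }m}(\delta_l\eps_l)^{1/2}
 \,\lesssim\,2^{5|m-k|/8}\kappa.
\]
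Hence the Poisson integral of $|\re R|$ at $z_k$ is $\lesssim\kappa$, and $t_k|R'|\lesssim\kappa$ on
$y+t_k\LL$. Split $\re R$ into its part on $E_{k-1}\cup E_k\cup E_{k+1}$ and the rest. The
$L^2$-boundedness of the Hilbert transform for the first part, and the Schwarz integral for the second,
give $\avg_{E_k}|R-R(z_k)|^2\lesssim\kappa^2$.
\smallskip

The vector $t_kF'(z_k)$ is null, and it is the sum of $t_kR'(z_k)$ and the {\em real} vector
$b:=(c_k^+-c_k^-)/\pi$. Therefore $|b|^2\lesssim\kappa|b|+\kappa^2$, that is, $|b|\lesssim\kappa$. This
proves the bound on $F'$ and the case $j=k$. The general case follows on summing
$|F(z_l)-F(z_{l+1})|\lesssim(\delta_l\eta_l)^{1/2}$, because
$\delta_l\eta_l\leq2^{|j-k|}2^{-3|l-k|/4}\delta_j\eta_k$ for $l$ between $j$ and $k$.
\end{proof}

Let $k\geq1$. By Proposition~\ref{P:mono}$(c)$, Lemmas~\ref{L:mult}$(a)$ and~\ref{L:osc}, and
Chebyshev's inequality, we can choose $y_k\in[y+t_k,y+2t_k]$ such that $f(y_k)\in\bdy\OM$ and
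\begin{equation}\label{E:good}
 \Lambda(y_k,f(y_k))\lesssim\delta_k/t_k,\qquad|f(y_k)-f(z_k)|^2\lesssim\delta_k\eta_k.
\end{equation}
Let $e_k:=\nu(f(y_k))$, and let $\Pi_k$ be the orthogonal projection onto $e_k^\perp$, extended
complex-linearly. For $\lambda\in\HH$, put
\[
 h_k(\lambda):=\frac{u_{y_k}(y+t_k\lambda)}{\delta_k},\qquad
 \psi_k(\lambda):=-2\frac{\bdy h_k}{\bdy\lambda}=\frac{t_k}{\delta_k}\,e_k\cdot F'(y+t_k\lambda).
\]
By \eqref{E:geom}, \eqref{E:good} and Lemma~\ref{L:osc},
\begin{equation}\label{E:hk}
 h_k(2^{k-j}i)\,=\,\delta_j/\delta_k+O(\eta_k)\qquad(|j-k|\leq1).
\end{equation}
Thus $h_k$ is a positive harmonic function with $h_k(i)\approx1$. By \eqref{E:good}, there is an
$s\in[1,2]$ with $h_k(s+i\rho)\lesssim\rho$ for all $\rho>0$. So, as $f$, $y$ and $k$ vary, the $h_k$
form a normal family with no constant limit. Let $\Delta$ be the closed disc with centre $i$ and
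radius $1/8$. It follows that
\begin{equation}\label{E:nondeg}
 |\psi_k|\lesssim1\ \text{ on compact subsets of }\HH,\qquad\max_\Delta|\psi_k|\gtrsim1.
\end{equation}

\begin{lemma}\label{L:rec}
For $k\geq1$, we have $|\delta_{k-1}+\delta_{k+1}-\frac52\delta_k|\lesssim\eta_k\delta_k$.
\end{lemma}
\begin{proof}
By the Poisson formula,
\[
 h_k(2i)+h_k(i/2)-\tfrac52h_k(i)=\frac1\pi\int_\R h_k(s)
 \Big(\frac2{s^2+4}+\frac{1/2}{s^2+1/4}-\frac{5/2}{s^2+1}\Big)ds.
\]
The kernel is $O(\min(s^2,s^{-4}))$, so the integral of its modulus over
$2^{k-j}\leq|s|\leq2^{k-j+1}$ is $\lesssim8^{-|j-k|}$. Since $f\in\bdy\OM$ almost everywhere on $\R$,
\eqref{E:geom} gives $u_{y_k}\lesssim|f-f(y_k)|^2$ there. Hence
$\avg_{E_j}u_{y_k}\lesssim4^{|j-k|}\delta_k\eta_k$ by Lemma~\ref{L:osc}. Sum over $j$ and use
\eqref{E:hk}.
\end{proof}

\begin{lemma}\label{L:beta}
Let $k\geq1$ and let $\LL\subset\HH$ be compact. On $y+t_k\LL$,
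\[
 |\alpha|+|\beta|\lesssim t_k(\eta_k/\delta_k)^{1/2},\qquad|\Pi_k\beta\Pi_k|\lesssim t_k\eta_k.
\]
\end{lemma}
\begin{proof}
Let $I_j:=[y-2t_j,y+2t_j]$. By Proposition~\ref{P:mono}$(c)$, $\mu\lesssim t_m/\delta_m$ on $I_m$.
With Lemma~\ref{L:osc}, this gives
\[
 \int_{I_j}\mu\lesssim\frac{t_j^2}{\delta_j},\qquad
 \int_{I_j}\mu\,|F-F(z_j)|^2\lesssim\sum_{m\geq j}t_m^2\,2^{m-j}\eta_j\lesssim t_j^2\eta_j.
\]
Using Lemma~\ref{L:osc} again, and \eqref{E:good}, we deduce that
\[
 \avg_{x\in E_j}\int_{I_j}\mu(s)|F(s)-F(x)|^2ds\lesssim t_j^2\eta_j,\qquad
 \int_{I_j}\mu\,|f-f(y_k)|^2\lesssim2^{|j-k|}t_j^2\eta_k.
\]
Since $\nu$ is Lipschitz, $|\Pi_kW|\lesssim\mu|f-f(y_k)|$. Also,
$\Pi_k(a\wedge b)\Pi_k=\Pi_ka\wedge\Pi_kb$. The Cauchy--Schwarz inequality now yields
\[
 \avg_{E_j}(|S_y|+|T_y|)\lesssim2^{|j-k|}t_j^2(\eta_k/\delta_k)^{1/2},\qquad
 \avg_{E_j}|\Pi_kT_y\Pi_k|\lesssim2^{|j-k|}t_j^2\eta_k.
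\]
Let $\Gamma$ be one of $S_y$, $T_y$ and $\Pi_kT_y\Pi_k$. By Lemma~\ref{L:noether}, the function
$\Gamma(z)(z-y+it_k)^{-5}$ is in $H^1(\HH)$. So Cauchy's formula gives, on $y+t_k\LL$,
\[
 t_k|\Gamma'|\,\lesssim\,\sum_{j\in\Z}2^{k-j}(1+2^{k-j})^{-6}\avg_{E_j}|\Gamma|.
\]
Inserting the bounds above gives convergent geometric series, and the lemma follows.
\end{proof}

\section{A Hopf-type differential}\label{S:hopf}

On $\R$, the functions $\alpha$ and $\beta$ are the inner and exterior products of one vector with
$F'$. We first show that this remains true in the interior. Consider
\[
 \beta F'+\alpha F'\qquad\text{and the $3$-vector}\qquad\beta\wedge F'.
\]
Since $F'\cdot F'=0$, neither changes when $(c\cdot F',\,c\wedge F')$ is added to $(\alpha,\beta)$. By
Lemma~\ref{L:noether}, both are therefore holomorphic on $\D$ and independent of $y$. By
Lemmas~\ref{L:osc} and~\ref{L:beta}, both are $O(\eta_k(y))$ at $y+it_k$. But $\mean{\eta_k}\to0$ by
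\eqref{E:sum}, and the integral means of a holomorphic map increase with the radius. So both
functions vanish identically.
\smallskip

Near any point of $\D$, write $F'=gG$ with $G$ nowhere zero. Here $g=\zt$ near $\zt=0$,
$g=(z-z^*)^m$ near a branch point $z^*$, and $g=1$ elsewhere. As $\beta_0\wedge G=0$, locally
$\beta_0=P\wedge G$ for a holomorphic vector $P$, unique modulo $G$. The identity
$\beta_0G=-\alpha_0G$ then gives $\alpha_0=P\cdot G$. So $K:=zw+P/g$ satisfies
\[
 \alpha=K\cdot F',\qquad\beta=K\wedge F'.
\]
Define $\Theta$ by
\begin{equation}\label{E:Theta}
 i\Theta\,:=\,K'\cdot F'\,=\,\alpha'-K\cdot F''\,=\,w\cdot F'+\alpha_0'-\frac{g'}g\,\alpha_0-P\cdot G'.
\end{equation}
The quantity $K'\cdot F'$ does not change when a constant vector, or a function multiple of $F'$, is
added to $K$. So $\Theta$ is well defined and independent of $y$. The last expression in
\eqref{E:Theta} has no pole at a branch point, because $\alpha_0$ vanishes there. At $i\infty$ we have
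$g'/g=i$ and $\alpha_0=-1$, while $F'$, $\alpha_0'$ and $G'$ vanish. Thus
\begin{equation}\label{E:Theta1}
 \Theta\ \text{ is holomorphic on }\D,\qquad\Theta(i\infty)=1.
\end{equation}

\begin{lemma}\label{L:Theta}
For $k\geq1$, we have $\avg_\Delta|\psi_k'/\psi_k|\lesssim1$ and
\[
 |\Theta(z_k)+i\alpha'(z_k)|\,\lesssim\,\avg_\Delta|\psi_k'/\psi_k|+k\eta_k.
\]
\end{lemma}
\begin{proof}
We use a standard bound for logarithmic derivatives. If $\psi$ is holomorphic on the disc
$\{|\lambda-i|<1/2\}$, with $|\psi|\leq b$ there and $\max_\Delta|\psi|\geq a>0$, then
\begin{equation}\label{E:logder}
 \avg_\Delta|\psi'/\psi|\,\lesssim\,1+\log(b/a).
\end{equation}
(Apply the Riesz decomposition to the non-negative superharmonic function $\log(b/|\psi|)$, which is at
most $\log(b/a)$ at some point of $\Delta$.) With \eqref{E:nondeg}, this gives the first assertion.
\smallskip

Put $N:=e_k\cdot F'$ and $U:=\Pi_kF'$. Then $U\cdot U=-N^2$, so $|U|\geq|N|$. Where $N\neq0$, let
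\[
 V\,:=\,F''-\frac{N'}NF'\,=\,U'-\frac{N'}NU.
\]
Then $e_k\cdot V=0$ and $U\cdot V=0$. By \eqref{E:Theta},
\[
 \alpha'-\alpha N'/N-i\Theta\,=\,K\cdot V\,=\,K^\perp\cdot V,
\]
where $K^\perp$ is the component of $\Pi_kK$ that is Hermitian-orthogonal to $U$. Lagrange's identity
gives $|K^\perp|\,|U|\approx|\Pi_kK\wedge U|=|\Pi_k\beta\Pi_k|$. By Proposition~\ref{P:mono}$(b)$ and
Lemma~\ref{L:beta}, on $y+t_k\Delta$ we therefore have
\begin{equation}\label{E:ptwise}
 |i\Theta-\alpha'|\,\lesssim\,t_k\frac{|N'|}{|N|}+t_k\eta_k\Big(\frac{|N'|}{|N|}+\frac{|U'|}{|U|}\Big).
\end{equation}

Let $\widetilde U(\lambda):=t_kU(y+t_k\lambda)/\delta_k$. By \eqref{E:harn} and \eqref{E:grad},
$|\widetilde U|\lesssim\delta_k^{-1/2}\lesssim2^{k/2}$ for $|\lambda-i|<1/2$. For each component
$\widetilde U_l$, choose the sign in $\psi:=\widetilde U_l\pm\psi_k$ so that
$\max_\Delta|\psi|\geq\max_\Delta|\psi_k|$. Since $|\widetilde U|\geq|\psi_k|$, we have
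\[
 |\widetilde U_l'|/|\widetilde U|\,\leq\,2|\psi'/\psi|+|\psi_k'/\psi_k|.
\]
So \eqref{E:logder} and \eqref{E:nondeg} give $\avg_\Delta|\widetilde U'|/|\widetilde U|\lesssim k$.
Now average \eqref{E:ptwise} over $y+t_k\Delta$, and use the mean value property.
\end{proof}

The factor $k$ in this lemma will be harmless: a summable sequence $(\eta_k)$ of non-negative numbers
has $\liminf k\eta_k=0$.

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

The recurrence in Lemma~\ref{L:rec}, with zero error, has the solutions $2^{-k}$ and $2^k$. The
boundedness of $\delta$ selects the first. Put
\[
 q_j:=\delta_{j+1}/\delta_j\in[1/2,2],\qquad b_j:=q_j-1/2\geq0.
\]

\begin{lemma}\label{L:ratio}
There are constants $\eta_*,k_*,C_*>0$ with the following property. If $k\geq k_*$ and
$\eta_j\leq\eta_*$ for $k<j\leq10k$, then
\[
 2b_{j-1}\,\leq\,b_j+C_*\eta_j\qquad(k<j\leq2k).
\]
In particular, $b_k\lesssim2^{-k}+\max_{k<j\leq2k}\eta_j$.
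\end{lemma}
\begin{proof}
By Lemma~\ref{L:rec}, $|q_j+1/q_{j-1}-5/2|\leq C_*\eta_j$. Take $\eta_*:=1/(4C_*)$. Suppose that
$q_{j-1}\geq1$ for some $j$ with $k<j\leq2k$. By induction, $q_l\geq5/4$ for $j\leq l\leq10k$. With
\eqref{E:harn}, this gives
\[
 1\,\gtrsim\,\delta_{10k+1}\,\geq\,(5/4)^{8k}\delta_j\,\gtrsim\,(5/4)^{8k}4^{-k}.
\]
As $(5/4)^8>4$, this is impossible for large $k$. So $q_{j-1}<1$, and
\[
 2b_{j-1}\leq2b_{j-1}/q_{j-1}=2-1/q_{j-1}\leq b_j+C_*\eta_j.
\]
Iteration gives the last assertion.
\end{proof}

Next, we identify the limits at those scales where $m_y$ has little mass. Put
\[
 \omega_k(y)\,:=\,m_y\big(\{x:2^{-11k}\leq|x-y|\leq4\cdot2^{-k/2}\}\big).
\]

\begin{lemma}\label{L:blow}
Along any sequence of triples $(f,y,k)$ with $k\to\infty$ and $\omega_k(y)\to0$, we have $\psi_k\to i$
locally uniformly in $\HH$. Moreover, there are a constant $C_1$ and a bounded non-decreasing function
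$\varrho$ with $\varrho(0^+)=0$, both depending only on $\OM$ and $\KK$, such that
\begin{equation}\label{E:key}
 |\Theta(y+it_k)-M(y,t_k)|\,\leq\,C_1k\,\eta_k(y)+\varrho\big(\omega_k(y)+1/k\big)
\end{equation}
for all $y\in\R$ and $k\geq1$.
\end{lemma}
\begin{proof}
By \eqref{E:eps}, $\eta_j\lesssim\omega_k(y)+2^{-k/8}$ for $k\leq j\leq10k$. So along such a sequence,
$\eta_k\to0$, and $q_k\to1/2$ by Lemma~\ref{L:ratio}. By \eqref{E:hk}, any limit $h$ of the $h_k$ is a
positive harmonic function on $\HH$ with $h(i)=1$ and $h(i/2)=1/2$. In the Herglotz representation
\[
 \frac{h(i\rho)}\rho\,=\,c+\int_\R\frac{d\tau(s)}{s^2+\rho^2},
\]
this forces $\tau=0$ and $c=1$. So $h(\lambda)=\im\lambda$, and $\psi_k\to i$. In particular,
$\avg_\Delta|\psi_k'/\psi_k|\to0$.
\smallskip

Now consider the integrands in Proposition~\ref{P:mono}$(b)$ and in the definition of $M(y,t)$, with
$t=t_k$. For $\lambda$ in a compact set, both are bounded, both are $o(1)$ on $|x-y|<2^{-11k}$, and both
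are $1+o(1)$ on $|x-y|>4\cdot2^{-k/2}$. The remaining set has mass $\omega_k(y)\to0$. Hence
\[
 t_k^{-2}S_y(y+t_k\lambda)+\tfrac i2\lambda^2M(y,t_k)\,\to\,0
\]
locally uniformly. Differentiating twice, we get $\alpha'(z_k)-iM(y,t_k)\to0$.
\smallskip

Thus the quantity $\avg_\Delta|\psi_k'/\psi_k|+|\alpha'(z_k)-iM(y,t_k)|$ tends to $0$ along every such
sequence. It is also uniformly bounded. So \eqref{E:key} follows from Lemma~\ref{L:Theta}.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:main}]
We first show that $\Theta\equiv1$. For each $y$, the measure $m_y$ is finite and has no atoms, so
$\omega_k(y)\to0$. Since $M$ is real, \eqref{E:key} and dominated convergence give
\[
 \mean{|\im\Theta(\cdot+it_k)|}\,\leq\,C_1k\mean{\eta_k}+o(1).
\]
By \eqref{E:sum}, the right-hand side tends to $0$ along a subsequence. The left-hand side is
non-decreasing in $k$, as $|\im\Theta|$ is subharmonic on $\D$. So $\im\Theta\equiv0$, and
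$\Theta\equiv1$ by \eqref{E:Theta1}.
\smallskip

We next show that
\begin{equation}\label{E:unif}
 M(y,t)\to1\ \text{ as }t\to0,\ \text{ uniformly in $y$ and in $f$.}
\end{equation}
For $l\geq1$, let $n_l:=100^l$ and
\[
 \sigma_l\,:=\,m_y\big(\{x:2^{-22n_l}\leq|x-y|\leq4\cdot2^{-n_l/2}\}\big)+\sum_{k=n_l}^{2n_l}\eta_k(y).
\]
The sets that occur here are pairwise disjoint, so $\sum_l\sigma_l\lesssim1$. Given an integer $L\geq1$,
we can thus find $l\in[L,2L]$ with $\sigma_l\lesssim1/L$. Choose $k\in[n_l,2n_l]$ so as to minimize
$\eta_k(y)$. Then $k\eta_k(y)\leq2\sigma_l$ and $\omega_k(y)\leq\sigma_l$. By \eqref{E:key},
$1-M(y,t_k)$ is bounded by a quantity that depends only on $L$, $\OM$ and $\KK$, and that tends to $0$
as $L\to\infty$. Since $k\leq2\cdot100^{2L}$ and $M\leq1$ is monotone in $t$, \eqref{E:unif} follows.
\smallskip

As $m_y(\R)\leq1$, we have
\[
 m_y([y-t,y+t])\,\leq\,2\big(m_y(\R)-M(y,t)\big)\,\leq\,2\big(1-M(y,t)\big).
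\]
By \eqref{E:unif} and \eqref{E:eps}, the numbers $\omega_k$, $\eps_k$ and $\eta_k$ therefore tend to $0$
uniformly in $y$ and $f$. So Lemma~\ref{L:ratio} provides a $k_0$, depending only on $\OM$ and $\KK$,
such that $2b_{j-1}\leq b_j+C_*\eta_j$ for all $j>k_0$. Summing over $k_0<j\leq m$ and using
\eqref{E:sum}, we get
\[
 \sum_{j=k_0}^{m-1}b_j\,\leq\,b_m+C_*\sum_{j>k_0}\eta_j\,\lesssim\,1.
\]
Hence, for $k>k_0$,
\[
 \delta_k\,=\,\delta_{k_0}2^{k_0-k}\prod_{j=k_0}^{k-1}(1+2b_j)\,\lesssim\,t_k.
\]
With \eqref{E:harn}, this gives $\delta(x+it)\approx\min(t,1)$, which is $(a)$.
\smallskip

By $(a)$ and \eqref{E:grad}, $|dF/d\zt|\lesssim(1-|\zt|)^{-1/2}$ on $\D$. The Hardy--Littlewood lemma
\cite[Theorem~5.1]{Dur} shows that $F$ extends to $\overline\D$ and is H\"older continuous of exponent
$1/2$, with a uniform constant. This proves $(b)$.
\smallskip

Finally, by Lemma~\ref{L:osc} and $(a)$, we have $|F'(y+it)|^2\lesssim\eta_k(y)/t_k$ for $k\geq1$ and
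$t_k\leq t\leq2t_k$. So the area of $f$ is $\lesssim1+\sum_{k\geq1}\mean{\eta_k}\lesssim1$. Since
$\omega_k\to0$ uniformly, Lemma~\ref{L:blow} gives $|\psi_k|\geq1/2$ on the segment $[i,2i]$ for all $k$
beyond a uniform threshold. For such $k$ and for $t_k\leq t\leq2t_k$,
\[
 |F'(y+it)|\,\geq\,|e_k\cdot F'(y+it)|\,\geq\,\frac{\delta_k}{2t_k}\,\gtrsim\,1.
\]
The branch points of $f$ thus lie in a compact subset of $\D$, and are finite in number. This proves
$(c)$.
\end{proof}

\end{document}
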